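# The effect of quantum fluctuations on compact stars from an analytic solution of the renormalization group flow

Claude

*Autonomous unpublished manuscript*

## Abstract

Neutron star masses and radii are approaching a precision of a few per cent. This is the size that numerical functional renormalization group studies of a Yukawa model assign to bosonic quantum fluctuations, and it has been proposed that other models behave alike.

We solve the zero-temperature flow of those studies analytically at weak coupling, at any density below the cutoff and with an error bound. A nonlinear layer at the Fermi surface produces an attraction, given in closed form, which at low density exceeds the whole mean-field interaction. At finite coupling we prove that an extra attraction survives the limit of many flavours $N$, where fluctuation effects should disappear.

For a scalar at least as heavy as the fermion, we determine the sign of the leading-order effect along the entire stable branch of stars. The true fluctuations raise the maximum mass, raise the radius at given mass and lower the compactness. The flow gives the opposite sign for all three. For light stars the ratio of the two predictions is $-2.57$ for one flavour and equal masses, and it approaches $-2N$ at large $N$.

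**Keywords:** Dense matter – Stars: neutron – Equation of state – Renormalization group

## 1 INTRODUCTION

X-ray timing with NICER (Riley et al. 2019; Miller et al. 2019) and the merger GW170817 (Abbott et al. 2017) have made the size of a neutron star a measured quantity. Very different equations of state (EoS) can nevertheless give almost the same stars (Alford et al. 2005). To learn about dense matter from such data, one must know how accurately each model has been solved.

Cold dense matter is mostly described by effective field theories in the mean field (MF) approximation. The functional renormalization group (FRG) adds the bosonic fluctuations, usually in the local potential approximation (LPA) with the flat regulator (Wetterich 1993; Litim 2001). Pósfay, Barnaföldi & Jakovác (2018) applied it to a Yukawa model. They found shifts of about 5% in mass and radius, took the LPA as the most accurate of their approximations, and proposed that other models would show effects of the same order. Stars have also been computed from flows for nucleons (Drews & Weise 2015) and quarks (Otto, Oertel & Schaefer 2020).

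The flow is known to behave unusually at high density. It yields negative entropy (Tripolt et al. 2018), its vertex expansion is singular at the Fermi surface (Braun et al. 2021), and the phase boundary depends on the regulator (Otto, Busch & Schaefer 2022; Stoll et al. 2026). High-resolution computations confirm sharp fronts at the Fermi edge (Szép & Wolf 2026). We know of no analytic solution for these fronts, and of no proof that the resulting change in the EoS has the size or sign of the physical fluctuation effect.

In this work we solve the front and obtain the LPA pressure through order $g^2$ in the Yukawa coupling (Theorem 1). We then prove that, at finite coupling, the LPA does not reduce to mean field theory at large $N$ (Theorem 2). Finally we compare the stars of the LPA with those of the field theory itself (Theorem 3). The view of the flow as a nonlinear diffusion equation is due to earlier authors (Grossi & Wink 2019; Koenigstein, Steil & Floerchinger 2025). Our main tool is the parabolic maximum principle (Protter & Weinberger 1967).

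## 2 Bosonic fluctuations in the Yukawa model at finite density

### 2.1 The flow equation

We couple $N$ Dirac flavours to a real scalar through $g\varphi\bar\psi\psi$. The field is measured by the fermion mass $m=g\varphi$, and a prime denotes $\partial_m$. At zero temperature and chemical potential $\mu<\Lambda$, the potential $U_k(m)$ flows from the cutoff $k=\Lambda$ to $k=0$ according to

$$
\partial_kU=H(k,g^2U'')-S(k,m), \tag{1}
$$

$$
H(k,y)=\frac{k^4}{12\pi^2\sqrt{k^2+y}},\qquad S=S_0\,\Theta(\omega_F-\mu),\qquad S_0=\frac{Nk^4}{3\pi^2\omega_F},
$$

with $\omega_F^2=k^2+m^2$. For $N=1$ this is the equation of Pósfay et al. (2018). The pressure is

$$
P_{\rm LPA}(\mu)=\min_m U_0\big|_{\mu=0}-\min_m U_0\big|_{\mu}.
$$

The step in $S$ lies on the Fermi circle $k=k_F(m)=\sqrt{\mu^2-m^2}$. Inside the circle we define

$$
Q(k,m)=\int_k^{k_F(m)}S_0(q,m)\,dq ,
$$

and outside it we set $Q=0$. The free gas has pressure $P_0(\mu,m)=Q(0,m)$, density $n=Nk_F^3/3\pi^2$ and scalar density $n_s=-\partial_mP_0$.

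By a solution we mean a function, continuous for $0\le k\le\Lambda$, with the following properties.

- For $k\ge\mu$ it is $C^1$ in $k$ and $C^2$ in $m$.
- For $0<k<\mu$, $U'$ is continuous, while $\partial_kU$ and $U''$ are continuous on each side of the circle, up to the circle.
- For $k>0$ it satisfies $k^2+g^2U''>0$ and eq. (1).
- It grows faster than $|m|$, uniformly in $k$.

As in the numerical literature, we assume that a solution exists. Our results hold for every solution.

Since $H>0$, dropping it gives the upper bound

$$
U_k\le U_k^{\rm MF}:=U_\Lambda+\int_k^\Lambda S\,dq . \tag{2}
$$

Sharper bounds follow from a comparison principle for the residual $\mathcal LB=-\partial_kB+H(k,g^2B'')-S$.

**Lemma.** *Let $B$ be as smooth as a solution, except that $\partial_kB$ may jump at finitely many $k$, and let $k^2+g^2B''>0$ for $k>0$. Suppose that $\mathcal LB\ge0$ on an interval of $m$, and that $B\ge U$ at $k=\Lambda$ and at the ends of the interval. Then $B\ge U$ throughout. The same holds with these three inequalities reversed. In that case the interval may be the whole line if $B$ grows at most linearly.*

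*Proof.* Let $\tilde B=B+\epsilon(1+\Lambda-k)$ with $\epsilon>0$, so that $\mathcal L\tilde B\ge\epsilon$. Suppose that $\tilde B$ first touches $U$ at some $k>0$ as $k$ decreases. There $\partial_k(\tilde B-U)\ge0$ and $\tilde B''\ge U''$. We take $\partial_k$ from above and, on the circle, all derivatives from the outer side. Since $H$ decreases with $y$, we get $\mathcal L\tilde B\le\mathcal LU=0$, a contradiction. Now let $\epsilon\to0$. The reversed case is identical, and the growth of $U$ keeps the contact point finite. ∎

### 2.2 The equation of state at weak coupling

We vary $g$ at fixed masses by taking $U_\Lambda=V(m)/g^2$. Here $V$ is smooth and independent of $g$. It has a unique global minimum $V(m_0)=0$, with $m_0>0$ and $V''(m_0)=m_\sigma^2>0$. The double-well quartic potential is of this form once a linear symmetry-breaking term, however small, is added.

Let $m_N$ be the position of the minimum of $U_0$ in the vacuum. Mean field theory with the same fermion mass gives

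$$
P_{\rm MF}=P_0(\mu,m_N)+\frac{g^2n_s^2}{2m_\sigma^2}+O(g^4). \tag{3}
$$

**Theorem 1.** *For fixed $m_0<\mu<\Lambda$ and $g\to0$,*

$$
P_{\rm LPA}-P_{\rm MF}=g^2(D+I)+O(g^{11/5}), \tag{4}
$$

*where, at $m=m_N$ and with $\omega^2=k_F^2+m_\sigma^2$ and $x=4N\omega/\mu$,*

$$
D=\frac{1}{2\omega^2}\Big(\frac{nm}{\mu}\Big)^2\left[1+\frac{2\ln(1+x/2)}{x^2}\right], \tag{5}
$$

$$
I=\frac1{24\pi^2}\int_0^{k_F}\frac{k^4\,Q''(k,m)}{(k^2+m_\sigma^2)^{3/2}}\,dk, \tag{6}
$$

$$
Q''=\frac{N}{3\pi^2}\left[\frac{k_F(3m^4+3m^2k_F^2-k_F^4)}{\mu^3}+\int_k^{k_F}\frac{q^4(2m^2-q^2)}{(q^2+m^2)^{5/2}}\,dq\right]. \tag{7}
$$

*Proof.* We use units with $m_0=1$ and write $\xi=m-m_0$. All constants are independent of $g$. Eq. (7) follows by differentiating $Q$ twice.

*Step 1: rough bounds.* For any affine function $\ell\le V$, the function $\ell/g^2-(\Lambda^4-k^4)/48\pi^2$ has residual $-S\le0$. By the Lemma it lies below $U$. Near $m_0$ the tangents of $V$ lie below $V$ everywhere, because the minimum is unique and nondegenerate and $V$ grows faster than linearly. Together with (2), this gives $U=V/g^2+O(1)$ near $m_0$. It also shows that the global minimum of $U_0$ lies at $\xi=O(g)$.

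*Step 2: the layer.* The term of order $g^0$ is

$$
W(k,m)=\int_k^\Lambda\big[S(q,m)-H(q,V'')\big]\,dq .
$$

Near $m_0$ it is smooth on each side of the circle, but $\partial_kW$ drops by $S_0(k_F,m)$ on crossing the circle outwards. We remove this kink with a layer in the variable $\zeta=(k-k_F(m))/g^2$.

Put $a=k_F^4/12\pi^2$ and $\kappa=(k_F')^2=m^2/k_F^2$. For now let $\omega^2=k_F^2+V''(m)$, with $x$ and $D$ defined accordingly. Let $u(\zeta,m)$ solve

$$
u_\zeta=-\frac{\omega^3}{\kappa a}\,\frac{u(2+u)}{(1+u)^2},\qquad u(0,m)=x .
$$

It decays exponentially as $\zeta\to\infty$, and so do its derivatives. Define

$$
Y(\zeta,m)=-\frac a\omega\int_{\max(\zeta,0)}^\infty u\,d\zeta' .
$$

For $\zeta>0$ we have $\omega^2+\kappa Y_{\zeta\zeta}=\omega^2/(1+u)^2$, and therefore

$$
Y_\zeta=H(k_F,V''+\kappa Y_{\zeta\zeta})-H(k_F,V''). \tag{8}
$$

On the circle, $Y_\zeta(0^+,m)=ax/\omega=S_0(k_F,m)$, which cancels the kink. Inside the circle $Y$ is independent of $\zeta$. Changing the integration variable to $u$ gives its value there:

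$$
-Y=\frac{\kappa a^2}{\omega^4}\int_0^x\frac{(1+u)^2}{2+u}\,du=\frac{\kappa a^2}{\omega^4}\left[\frac{x^2}{2}+\ln\Big(1+\frac x2\Big)\right]=D .
$$

The function $B=V/g^2+W+g^2Y$ and its $k$-derivative are continuous across the circle. Since the circle is the graph of $k_F(m)$, $B'$ is continuous too.

*Step 3: the residual.* We work on the window $|\xi|\le d=g^{2/5}$. There

$$
\mathcal LB=H(k,g^2B'')-H(k,V'')-Y_\zeta,\qquad g^2B''=V''+\kappa Y_{\zeta\zeta}+O(g^2).
$$

The quantity $k^2+g^2B''$ is bounded below by a positive constant, so $H$ is smooth on the range of its arguments. Replacing $k$ by $k_F$ in the difference of the two $H$ terms costs $O(g^2\zeta|Y_{\zeta\zeta}|)=O(g^2)$ for $\zeta>0$. Hence (8) gives $\mathcal LB=O(g^2)$ there. For $\zeta<0$ the same estimate is immediate.

Choose $K_1$ so that $|k-k_F(m_0)|>K_1d$ implies $|k-k_F(m)|>d$ throughout the window. Outside this band of $k$, the $\zeta$-derivatives of $Y$ are exponentially small, and $g^2B''=V''+g^2W''+O(g^4)$. There

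$$
\mathcal LB=g^2\rho(k)+O(g^2d),\qquad \rho(k)=H_y(k,m_\sigma^2)\,W''(k,m_0).
$$

Inside the band, whose width is $O(d)$, both $\mathcal LB$ and $g^2\rho$ are $O(g^2)$. Thus $|\mathcal LB-g^2\rho|\le\eta(k)$ on the whole window, for a continuous function $\eta$ with $\int_0^\Lambda\eta\,dk=O(g^2d)$.

*Step 4: barriers.* Consider

$$
B_\pm=B-g^2\!\int_k^\Lambda\!\rho\,dq\pm\left\{\int_k^\Lambda\!\eta\,dq+\frac{K_2}{d^4}\Big[e^{\Lambda-k}\xi^4+K_3g^4(1+\Lambda-k)\Big]\right\}.
$$

The quartic term changes $g^2B''$ by $O(g^2/d^2)$, which tends to zero. For small $g$ we therefore have a bound $|H_y|\le L$, with $L$ independent of $K_2$ and $K_3$. It follows that

$$
\pm\mathcal LB_\pm\ge\frac{K_2}{d^4}\Big[e^{\Lambda-k}(\xi^4-12Lg^2\xi^2)+K_3g^4\Big]\ge0
$$

for $K_3=36L^2e^\Lambda$.

By Step 1, a large enough $K_2$ gives $B_-\le U\le B_+$ at $\xi=\pm d$. The same holds at $k=\Lambda$, where $B-U=g^2Y$ is exponentially small. The Lemma then gives $B_-\le U\le B_+$ on the window. Since $g^2d=g^4/d^4=g^{12/5}$,

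$$
U=B-g^2\int_k^\Lambda\rho\,dq+O(g^{12/5})\qquad\text{for }\xi=O(g). \tag{9}
$$

*Step 5: the minimum.* By Step 1 and (9),

$$
\min U_0=W-g^2\left[\frac{W'^2}{2m_\sigma^2}+D+\int_0^\Lambda\rho\,dk\right]+O(g^{12/5}),
$$

where $W$ and $W'$ are taken at $(0,m_0)$. The curvature is of order $g^{-2}$, so the minimum lies at $\xi=-g^2W'/m_\sigma^2+O(g^{11/5})$.

The same argument without the layer applies to the vacuum, which we label by $v$. In particular $m_N=m_0-g^2W_v'/m_\sigma^2+O(g^{11/5})$.

Now $W=W_v-Q$. Hence $W'=W_v'+n_s$ at $k=0$, and $\int(\rho-\rho_v)\,dk=I$. Subtracting the two minima gives

$$
P_{\rm LPA}=P_0(\mu,m_0)+g^2\left[\frac{2n_sW_v'+n_s^2}{2m_\sigma^2}+D+I\right]+O(g^{12/5}).
$$

The term $g^2n_sW_v'/m_\sigma^2$ converts $P_0(\mu,m_0)$ into $P_0(\mu,m_N)$, up to $O(g^{11/5})$. Comparison with (3) proves (4). ∎

The correct answer at this order is known. In the renormalized theory, with $m=m_N$ the pole mass, the only correction to (3) is the two-loop exchange term (Chin 1977; Hu, McIntire & Serot 2007):

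$$
P_{\rm exact}-P_{\rm MF}=-g^2X+o(g^2),\qquad X=\frac N2\int\frac{d^3p\,d^3q}{(2\pi)^6E_pE_q}\,\frac{t+2m^2}{m_\sigma^2+2t}. \tag{10}
$$

Both momenta run over the Fermi sea, $E_p=\sqrt{p^2+m^2}$, and $t=E_pE_q-\mathbf p\cdot\mathbf q-m^2\ge0$.

The true fluctuations thus lower the pressure at fixed $\mu$, by an amount proportional to $N$. In the LPA, $D>0$ always and $I>0$ for $k_F^2\le2m^2$. Moreover, the first part of $D$ is proportional to $N^2$, like the mean field term.

### 2.3 Many flavours at finite coupling

The factor $N^2$ suggests that the discrepancy survives at large $N$ with $g^2N$ fixed. In that limit the saddle point is exact for homogeneous matter, so the true pressure per flavour tends to $P_{\rm MF}/N$.

Let $f(m)$ be the renormalized mean field vacuum potential per flavour. We assume that it is smooth, independent of $N$, grows faster than linearly, and has $\min f=0$. It may be the symmetric quartic potential. The corresponding initial condition and mean field pressure are

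$$
U_\Lambda=Nf-\int_0^\Lambda S_0\,dq,\qquad P_{\rm MF}=\max_m\,[P_0(\mu,m)-Nf(m)] .
$$

We write $\mathcal E=\sqrt2\,\Lambda^4/48\pi^2$, which does not depend on $N$.

**Theorem 2.** *Fix $g^2N\le14\pi^2$.*

*(a) For every $m_*\in(0,\mu)$ there is a $\Delta>0$, independent of $N$, such that*

$$
P_{\rm LPA}\ge P_0(\mu,m_*)-Nf(m_*)+N\Delta-\mathcal E. \tag{11}
$$

*In particular, $\liminf_{N\to\infty}(P_{\rm LPA}-P_{\rm MF})/N>0$ whenever the mean field mass lies in $(0,\mu)$.*

*(b) If $\int_0^\mu S_0(q,m)\,dq-Nf(m)$ is largest at $m=0$, then $|P_{\rm LPA}-P_{\rm MF}|\le\mathcal E$.*

The range of couplings includes the value $g^2\approx102$ used by Pósfay et al. (2018).

*Proof.* Let $c_\mu=\min_m[Nf-\int_0^\mu S_0\,dq]$, and consider

$$
B=c_\mu-\int_\mu^{\max(k,\mu)}S_0\,dq-\mathcal E\Big(1-\frac{k^4}{\Lambda^4}\Big).
$$

For all $m$,

$$
\partial_m^2(q^2+m^2)^{-1/2}=\frac{2m^2-q^2}{(q^2+m^2)^{5/2}}\le\frac{2(2/5)^{5/2}}{q^3}<\frac{0.21}{q^3}.
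$$

Hence $g^2B''\ge-0.21\,g^2Nk^2/6\pi^2\ge-k^2/2$. This gives $H\le\sqrt2k^3/12\pi^2$, and so $\mathcal LB\le0$. Also $B\le U_\Lambda$ at the cutoff. The Lemma and (2) yield

$$
c_\mu-\mathcal E\le\min U_0\le-P_{\rm MF}. \tag{12}
$$

In the vacuum this reads $-\mathcal E\le\min U_0\le0$. Under the hypothesis of (b), $-c_\mu=P_0(\mu,0)-Nf(0)\le P_{\rm MF}$, and (b) follows.

For (a), put $k_*=k_F(m_*)$. Along the line $m=m_*$ the source $S$ vanishes below $k_*$, so $U_0(m_*)\le U_{k_*}(m_*)$. The function $U_{k_*}+k_*^2(m-m_*)^2/2g^2$ is convex. By (2), it lies below

$$
\Phi(m)=Nf-\int_0^{k_*}S_0\,dq-Q(k_*,m)+\frac{k_*^2(m-m_*)^2}{2g^2}.
$$

This function is proportional to $N$ and is smooth on each side of $m_*$. At $m_*$ its slope drops by $S_0|k_F'|=nm_*/\mu$. Therefore

$$
U_0(m_*)\le\frac{\Phi(m_*+h)+\Phi(m_*-h)}2=\Phi(m_*)-\frac{nm_*}{2\mu}\,h+O(Nh^2).
$$

Here $\Phi(m_*)=Nf(m_*)-P_0(\mu,m_*)$. Choosing a small $h>0$ independent of $N$, and using the vacuum bound, gives (11). ∎

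The extra attraction can change the phase of the matter. Take the scalar Walecka potential $f=b(m-m_N)^2/2$. Adding a tangent of $Nf$ to the vacuum barrier gives $|U_0-Nf|\le\mathcal E$ in the vacuum, so the LPA fermion mass tends to $m_N$ at large $N$.

In mean field theory, $P=0$ for all $\mu\le m_N$ exactly when

$$
b\ge b_c=\max_{|m|<m_N}\frac{2P_0(m_N,m)}{N(m-m_N)^2}.
$$

This ratio vanishes as $m\to m_N$, is smaller at $-m$ than at $m>0$, and is increasing at $m=0$. Its maximum is therefore attained at some $m_*\in(0,m_N)$.

The constant $\Delta$ can be chosen uniformly for $(b,\mu)$ near $(b_c,m_N)$. For $b$ slightly above $b_c$ and large $N$, eq. (11) then gives $P_{\rm LPA}>0$ at some $\mu<m_N$. The flow thus binds matter that is unbound in the large-$N$ theory.

## 3 Quantum fluctuations and the stellar observables

We now insert the EoS, truncated at order $g^2$, into the Tolman–Oppenheimer–Volkoff (TOV) equations, in geometric units. All shifts are of first order in $g^2$ and are measured from the mean field stars.

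The unperturbed stars are those of the free gas. Their stable branch ends at the first mass maximum, where the central Fermi momentum is $k_F\approx0.8\,m_N$ (Oppenheimer & Volkoff 1939).

### 3.1 The effect on mass, radius and compactness

**Theorem 3.** *Let $m_\sigma\ge m_N$ and $N\ge1$. Consider the stars up to the first mass maximum, with central $k_F\le0.9\,m_N$.*

- *The true fluctuations (10) increase $M_{\max}$. At every fixed $M<M_{\max}$ they increase the radius $R$ and decrease the compactness $M/R$.*
- *The LPA correction (4) has the opposite sign for each of these quantities.*
- *At fixed central $k_F$, the magnitude of the ratio of the LPA shift to the true shift grows at least linearly with $N$.*

*Proof. Step 1: the change in the EoS.* Let $v=k_F/\mu$, so that $v^2<0.45$. For a positive quantity $Z$ write $s[Z]=d\ln Z/d\ln k_F$. Since $\varepsilon=\mu n-P$, a term $\pm Z(\mu)$ in the pressure changes the energy density at fixed pressure by

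$$
\delta\varepsilon=\pm\mu^2n\,\frac{d}{d\mu}\frac{Z}{\mu n}=\pm\frac{Z}{v^2}\big(s[Z]-3-v^2\big). \tag{13}
$$

We show that $s>3+v^2$ for each of the positive terms in (4) and (10).

The two parts of $D$ are $D_1\propto k_F^6/(\mu^2\omega^2)$ and $D_2\propto k_F^6\,\omega^{-4}\ln(1+x/2)$. Put $z=k_F^2/\omega^2$, so that $z\le v^2$. The logarithmic derivative of $\ln(1+x/2)$ with respect to $\ln x$ lies between 0 and 1, and $s[x]=z-v^2\le0$. Hence

$$
s[D_1]=6-2v^2-2z\ge6-4v^2,\qquad s[D_2]\ge6-3z-v^2\ge6-4v^2 .
$$

In $I$ we scale all integration momenta with $k_F$, and put $y=k_F^2/m^2\le0.81$. The measure and weight in (6) contribute at least $5-3v^2$ to $s$. The first term of (7) contributes

$$
1-3v^2+\frac{6y-4y^2}{3+3y-y^2}\ge1-3v^2+\frac y2\ge1-\frac52v^2 .
$$

The second term of (7) is positive and contributes at least $5-2y/(2-y)-5v^2>1$. Therefore $s[I]\ge6-\frac{11}2v^2$.

In $X$ we scale the momenta in the same way. Then

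$$
\frac{dt}{d\ln k_F}=p^2\frac{E_q}{E_p}+q^2\frac{E_p}{E_q}-2\,\mathbf p\cdot\mathbf q=2t-\frac{m^2(E_p-E_q)^2}{E_pE_q},
$$

which lies between $0$ and $2t$. For $m_\sigma\ge m$ we also have

$$
\frac{d}{d\ln t}\ln\frac{t+2m^2}{m_\sigma^2+2t}\ge-\frac{3m^2t}{(t+2m^2)(m^2+2t)}\ge-\frac13 .
$$

Hence $s[X]\ge6-2v^2-\frac23$.

All these lower bounds exceed $3+v^2$ for $v^2<0.45$. So $\delta\varepsilon>0$ in the LPA and $\delta\varepsilon<0$ in the true theory, at every pressure inside the star.

*Step 2: the response of the star.* Linear response kernels of the TOV equations have been computed numerically (Li et al. 2025). We need only their sign, which follows from an argument of the usual Sturm type.

Let $\mathcal M$ be the enclosed mass. Put $j=4\pi r^3P/3$ and $w=\mathcal M+j$. With a dot for $-d/dP$, the TOV equations become

$$
\dot r=\frac{F}{\varepsilon+P},\qquad \dot w=\mathcal G:=4\pi r^2F-\frac{4\pi r^3}3,\qquad F=\frac{r(r-2\mathcal M)}{\mathcal M+3j}>0 .
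$$

As a function of $(r,w,P)$, $\mathcal G$ does not involve the EoS. Since $r>2\mathcal M$,

$$
\mathcal G_r=\frac{4\pi r^2}{3}\,\frac{3\mathcal M(4r-7\mathcal M)+18j(r-\mathcal M)+27j^2}{(\mathcal M+3j)^2}>0 .
$$

Let a subscript $c$ denote the derivative with respect to the central pressure $P_c$, at fixed $P$. The pair $(r_c,w_c)$ solves the linearized system, in which $\dot w_c=\mathcal G_rr_c+\mathcal G_ww_c$. Near the centre $w\propto(P_c-P)^{3/2}$, so $w_c>0$ there.

Light stars are Newtonian polytropes of index $3/2$. For them $w=P_c^{3/10}\,\hat w(P/P_c)$ with $\hat w$ decreasing, so $w_c>0$ throughout the star.

As $P_c$ grows, the first zero of $w_c$ cannot appear in the interior. It would be a double zero, which forces $r_c=0$ and hence makes the solution vanish identically. The first zero therefore appears at the surface, where $w_c=M_c$. So $w_c>0$ inside all stars up to and including the first mass maximum. At the maximum, $w_c$ falls to zero at the surface, so $R_c\le0$. Since $R_c=0$ would again give the trivial solution, $R_c<0$.

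Now perturb the EoS at fixed $P_c$, and put $J=w_c\,\delta r-r_c\,\delta w$. The linearized equations give

$$
\dot J=TJ-\frac{w_cF\,\delta\varepsilon}{(\varepsilon+P)^2},\qquad T=\frac{F_r}{\varepsilon+P}+\mathcal G_w .
$$

Let $\lambda>0$ solve $\dot\lambda=-T\lambda$ with $\lambda=1$ at the surface, where $T=O(P^{-3/5})$ is integrable. Near the centre, $T=-1/[2(P_c-P)]+O(1)$ and $J=O(P_c-P)$, so $\lambda J\to0$ there. The surface value of $J$ is thus

$$
J_s=M_c\,\delta R-R_c\,\delta M=-\int_0^{P_c}\frac{\lambda\,w_cF}{(\varepsilon+P)^2}\,\delta\varepsilon\,dP . \tag{14}
$$

The observables follow from it:

$$
\delta R\big|_M=\frac{J_s}{M_c},\qquad \delta M_{\max}=\frac{J_s}{|R_c|}. \tag{15}
$$

The kernel in (14) is positive, so both shifts have the sign of $-\delta\varepsilon$. With Step 1, this proves the first two statements.

At fixed $k_F$, the kernel depends on $N$ only through an overall factor. Every LPA term contributes with the same sign. Since $D_1\propto N^2$ and $X\propto N$, the third statement follows. ∎

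### 3.2 The effect on compressibility and on light stars

For $k_F\ll m_N,m_\sigma$, each term of order $g^2$ takes the form $c\,g^2n^2/2m_\sigma^2$. The mean field interaction (3) has $c=1$. In this limit $Q''\to Nm_Nk_F/\pi^2$, and eqs. (5), (6) and (10) give

$$
c_{\rm LPA}=1+\frac3{5x}+\frac{2\ln(1+x/2)}{x^2},\qquad c_{\rm exact}=-\frac1{2N},\qquad x=\frac{4Nm_\sigma}{m_N}. \tag{16}
$$

These formulas hold for any $m_\sigma>0$. For $m_\sigma=m_N$, the mass ratio used by Pósfay et al. (2018), they give:

| $N$ | $c_{\rm LPA}$ | $c_{\rm exact}$ | ratio |
|---|---|---|---|
| 1 | 1.287 | −0.500 | −2.57 |
| 2 | 1.125 | −0.250 | −4.50 |
| 6 | 1.034 | −0.083 | −12.4 |

The compressibility $\chi$ obeys $1/\chi=n^2\,d^2\varepsilon/dn^2$. At fixed $n$ the energy density shifts by $-c\,g^2n^2/2m_\sigma^2$, so

$$
\frac{\delta\chi}{\chi}=c\,\frac{g^2Nm_Nk_F}{\pi^2m_\sigma^2}. \tag{17}
$$

The LPA makes the matter more compressible, whereas the true fluctuations make it less so.

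The radius of a light star follows in a similar way. At fixed mass, the energy of the star shifts by $\delta E=-(c\,g^2/2m_\sigma^2)\int n^2\,d^3r$. This is proportional to $M^3$, because $R\propto M^{-1/3}$. The derivative $dE/dM$ equals the surface potential $-M/R$. Hence $M\,\delta R/R^2=3\,\delta E/M$, and

$$
\frac{\delta R}{R}\bigg|_M=-\frac{3c\,g^2R}{2m_\sigma^2M^2}\int n^2\,d^3r . \tag{18}
$$

All first-order shifts of light stars are linear in $c$, including that of the tidal deformability. The last column of the table therefore applies to each of them.

## 4 DISCUSSION

The origin of $D$ can be read off from the proof of Theorem 2. The flat regulator gives all fermion modes below $k$ the same energy, so the whole Fermi sea fills at a single value of the field. This puts a concave kink into the potential. The bosonic term forbids $g^2U''\le-k^2$, however small its weight. In removing the kink it lowers the potential by an amount of the same order as the mean field interaction.

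The layer lies outside the Fermi circle. The numerical scheme of Barnaföldi, Jakovác & Pósfay (2017), on which the 5% estimate rests, imposes the vacuum solution in that region. By (9), the actual solution differs from the vacuum one by $-g^2D$ on the circle. That scheme therefore does not test the effect found here.

The layer term is proportional to $m^2$, and Theorem 2(b) shows that no discrepancy of order $N$ arises deep in the massless phase. At the parameters of Pósfay et al. (2018), mean field matter sets in through a first-order transition directly into the massless phase. A small effect for their stars is thus compatible with our results.

It does not extend to matter made of massive fermions. In the dilute regime, (16) shows that the LPA correction exceeds the entire mean field interaction. At finite coupling it can bind matter that should be unbound. If such matter sets in at a finite density, its light stars have $R\propto M^{1/3}$ instead of $R\propto M^{-1/3}$, and no fixed percentage bounds the change in radius.

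The same attraction is a natural explanation for the first-order onset below the vacuum quark mass that Otto et al. (2022) find with the flat regulator, and which becomes a crossover with mass-like regulators. We have not proved this, since our flow contains no pions.

Our results have the following limits.

- Existence of a solution of (1) is assumed.
- Theorem 1 requires a unique vacuum, and Theorem 3 concerns the EoS through order $g^2$.
- Theorem 2 holds at finite coupling, but is informative only at large $N$. We give no corrected numbers for $N=1$ and $g\approx10$.
- We treat only the flat regulator. Smooth regulators also show low-temperature anomalies (Stoll et al. 2026), and eq. (10) provides a direct test for them.

## 5 CONCLUSION

We have obtained the fluctuation term of the zero-temperature LPA pressure analytically at order $g^2$, with a bound on the remainder. We have also proved that, for massive fermions, the LPA correction does not vanish in the large-$N$ limit at finite coupling.

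For $m_\sigma\ge m_N$ and at leading order, bosonic quantum fluctuations raise the maximum mass and make every stable star larger and less compact. The flow predicts the reverse, with an error that grows with the number of flavours. The difference between LPA and mean field stars is therefore not, in general, a measure of quantum fluctuations, and its few-per-cent value in one model does not carry over to others.
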